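\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cmll,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\se}{\mathsf{e}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sR}{\mathsf{r}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\der}{\mathsf{d}}
\newcommand{\Side}{\mathrm{Side}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\cl}[2]{\langle #1\rangle_{#2}}

\title{A short proof of polynomial time soundness\\ for paths-based criteria in proof-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perrinel introduced two criteria on the paths of a linear logic proof-net, stratification and dependence control. He stated that they bound every cut-elimination sequence by a polynomial whose degree depends only on three parameters of the net. We give a short self-contained proof of this polynomial bound. The original statement needs two corrections, and we give a counterexample for each: the definition of dependence control contains a slip, and the degree is too small in the presence of digging. Without digging, our degree is smaller than the original one.
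\end{abstract}

\section{Introduction}

\paragraph{Implicit computational complexity}
In several fragments of linear logic, cut-elimination takes polynomial time once a few parameters of the proof are fixed. Two examples are Girard's light linear logic~\cite{G98} and the system $L^4$ of Baillot and Mazza~\cite{BM10}. Such a bound is called \emph{strong} if it holds for every reduction strategy. Dal Lago~\cite{DL06} showed that strong bounds can be read off the paths of context semantics~\cite{GAL92}.

\paragraph{Paths-based criteria}
Perrinel~\cite{P12} isolated two conditions on these paths which refer to no particular fragment. \emph{Stratification} gives each box an integer called its stratum, and \emph{dependence control} gives it an integer called its nest. Let $x$ be the number of edges of the proof-net, and let $\partial$, $S$ and $N$ be one plus its maximal depth, stratum and nest. The main theorem of~\cite[Section 5.3]{P12} states that, under both conditions, no reduction is longer than
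\begin{equation}\label{eq:old}
x^{\,3+16N\partial^{2NS}}.
\end{equation}

\paragraph{Contributions}
We prove (Theorem~\ref{thm:main}) that no reduction is longer than
\[
x^{\,4(\partial+1)^{1+N+\dots+N^S}}\ \text{ in general,}\qquad\qquad x^{\,4(N\partial)^S}\ \text{ without digging.}
\]
The second bound improves on~\eqref{eq:old}, and none of the polynomial time systems considered in~\cite{P12} has digging. The first bound implies~\eqref{eq:old} when $N=1$ or $S=1$. In all cases it implies~\eqref{eq:old} with $NS$ replaced by $N+N^2+\dots+N^S$.

We do not prove the statement exactly as printed, because it is false in two respects.
\begin{itemize}
\item The printed definition of dependence control only counts paths that arrive at a box with the trivial signature. Taken literally, it accepts an exponential family with constant parameters (Appendix~\ref{app:def}). We let the signature be any fixed one (Definition~\ref{def:dc}).
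\item With digging, \eqref{eq:old} fails already for $S=2$ and $\partial=4$, both with the printed definition and with the repaired one (Appendix~\ref{app:degree}).
\end{itemize}

\paragraph{Idea of the proof}
The length of a reduction is controlled by the number of future copies of boxes, which we call instances. The proof of~\cite{P12} counts them by truncating paths at each stratum, and then compares truncated paths by means of three equivalence relations, itineraries, colonies and positions in signatures. We use none of these. We work with complete paths only, and bound the size of the \emph{thin} sets of instances, those in which boxes of high stratum have few instances. Each instance of a box is determined by one well-chosen point on its paths, and these points lie in a set which is thin one stratum lower. The main reason is a no-repetition property, valid in every proof-net (Lemma~\ref{lem:norep}). The same property bounds the size of signatures.

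\paragraph{Related works}
The criteria, and the plan of an induction on nests inside an induction on strata, are Perrinel's. His later article~\cite{P17} uses three criteria instead of two and refers to his thesis for the technical proofs; we make no claim about its statements. Copies, the postponement of erasing steps and the use of a decreasing weight are due to Dal Lago~\cite{DL06}, and our weight is a lighter form of his. Our probes are the auxiliary contexts which appear in the definition of canonical contexts in~\cite{P12}. Counting paths by reading them backwards is also done in~\cite{DL06,P12}. Reducing closed cuts first is a classical device in geometry of interaction~\cite{G89,DR95}. Everything we use is proved below, except two standard facts on proof-nets.

\paragraph{Outline}
Sections~\ref{sec:ll} and~\ref{sec:cs} present proof-nets and their paths, and reduce the problem to counting. Sections~\ref{sec:strat} and~\ref{sec:dc} define the criteria and do the counting. Section~\ref{sec:app} applies the result to $L^4$.

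\section{Linear logic}\label{sec:ll}

We use the proof-nets of~\cite{P12}. They are those of second order multiplicative exponential linear logic, with a self-dual modality $\S$ and with indices on atoms, which play no role here. The links $ax,\otimes,\parr,\forall,\exists,\S$ are called \emph{linear}. The other links are the cut, the dereliction $\wn D$, the contraction $\wn C$, the weakening $\wn W$, the digging $\wn N$ (from $\wn\wn A$ to $\wn A$) and the doors of boxes.

\paragraph{Boxes}
A box $B$ turns a proof-net with conclusions $A_1,\dots,A_k,C$ into one with conclusions $\wn A_1,\dots,\wn A_k,\oc C$. These are carried by the edges $\sigma_1(B),\dots,\sigma_k(B)$, which leave its auxiliary doors, and $\sigma(B)$, which leaves its principal door. The premises of the doors are inside $B$ and their conclusions are outside. The depth of an edge is the number of boxes containing it. We write $\partial_G$ for the maximal depth in $G$ and $E_G$ for the set of edges.

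\paragraph{Cut-elimination}
The usual steps for $ax$, $\otimes/\parr$, $\forall/\exists$ and $\S/\S$ are called \emph{linear}. Every other cut has a premise $\sigma(B)$, and its reduction depends on the link above the other premise.
\begin{itemize}
\item $\wn D$: the box is opened and its auxiliary doors become derelictions.
\item $\wn C$: the box is replaced by two copies $B_l,B_r$, cut with the two premises of the contraction. Their auxiliary doors are contracted pairwise.
\item $\wn N$: the box, renamed $B_1$, is wrapped in a new box $B_2$, which is cut with the premise of the digging. A digging is put under each auxiliary door of $B_2$.
\item An auxiliary door of a box $B'$: the two boxes fuse into one, still called $B'$, and the cut moves inside.
\item $\wn W$: the box is deleted and its auxiliary doors become weakenings. This cut and this step are called \emph{erasing}.
\end{itemize}
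Like~\cite{DL06,P12}, we rely on two standard facts.
\begin{description}
\item[Correctness~\cite{G87,DR89}.] Reducts of proof-nets are proof-nets. Take a proof-net, or the content of one of its boxes, and collapse each outermost box in it to a vertex. Then every cycle contains both premises of some $\parr$ or $\wn C$ link.
\item[Termination~\cite{G87,PT10}.] There is no infinite sequence of cut-elimination steps.
\end{description}

\begin{lemma}\label{lem:postpone}
Every reduction sequence can be replaced by one, at least as long, whose erasing steps come last.
\end{lemma}
\begin{proof}
An erasing step creates only erasing redexes. So a non-erasing step which follows it can be done first. This leaves one or two copies of the erasing cut, and reducing them gives the same net as before. In this way we move the non-erasing steps to the front, one by one.
\end{proof}

An edge is \emph{above} a cut if we arrive at this cut by going down from the edge through links and doors. A non-erasing exponential cut with premise $\sigma(B)$ is \emph{closed} if no $\sigma_i(B)$ is above a non-erasing cut.

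\begin{lemma}\label{lem:closed}
A proof-net with a non-erasing cut has a linear cut or a closed cut.
\end{lemma}
\begin{proof}
Suppose it has neither, and consider the non-erasing cuts of minimal depth. The box of each one has an auxiliary edge above a non-erasing cut. Going down does not increase the depth, so the latter cut has the same depth and is reached through its $\wn$ premise. By iterating we obtain a cycle made of distinct cuts, their boxes, and descending paths. These paths end at distinct cuts, so they are disjoint, and the cycle never contains both premises of a $\parr$ or $\wn C$ link. This contradicts correctness.
\end{proof}

\section{Context semantics}\label{sec:cs}

\subsection{Definition of contexts}

\emph{Signatures} are the trees $t::=\se\mid\sL(t)\mid\sR(t)\mid\sn(t,t)$, and $|t|$ is the number of nodes of $t$. A \emph{potential} for an edge is a list with one signature for each box containing the edge, outermost first. A \emph{potential edge} is an edge with a potential for it. A \emph{potential box} $(B,P)$ is a box with a potential for $\sigma(B)$. A \emph{trace} is a non-empty list of symbols among
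\[
\otimes_l,\ \otimes_r,\ \parr_l,\ \parr_r,\ \forall,\ \exists,\ \S,\ \oc_t,\ \wn_t.
\]
We write $T.y$ for adding $y$ at the end of a list, and $@$ for concatenation. The trace $T^\perp$ is obtained by exchanging $\otimes$ with $\parr$, $\forall$ with $\exists$ and $\oc$ with $\wn$, keeping subscripts.

An edge $c$ is oriented downwards, and $\bar c$ is the same edge oriented upwards. A \emph{context} is a triple $(f,P,T)$ made of an oriented edge, a potential for it and a trace. Its dual is $(\bar f,P,T^\perp)$. The relation $\rightsquigarrow$ is given by the following rules, where $a$ or $a_l,a_r$ are the premises of the link, $c$ is its conclusion, and $i\in\{l,r\}$.
\[
\begin{array}{lll}
\text{cut with premises }a,b & (a,P,T)\rightsquigarrow(\bar b,P,T)\\
\text{axiom with conclusions }a,b & (\bar a,P,T)\rightsquigarrow(b,P,T)\\
y\in\{\otimes,\parr\} & (a_i,P,T)\rightsquigarrow(c,P,T.y_i)\\
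y\in\{\forall,\exists,\S\} & (a,P,T)\rightsquigarrow(c,P,T.y)\\
\wn D & (a,P,T)\rightsquigarrow(c,P,T.\wn_{\se})\\
\wn C & (a_l,P,T.\wn_t)\rightsquigarrow(c,P,T.\wn_{\sL(t)}) & (\text{likewise }a_r,\sR)\\
\wn N & (a,P,T.\wn_t.\wn_u)\rightsquigarrow(c,P,T.\wn_{\sn(t,u)})\\
\text{auxiliary door} & (a,P.t,T)\rightsquigarrow(c,P,T.\wn_t)\\
\text{principal door} & (a,P.t,T)\rightsquigarrow(c,P,T.\oc_t)
\end{array}
\]
With each rule $C\rightsquigarrow D$ comes the dual rule, from the dual of $D$ to the dual of $C$. A context has at most one successor for $\rightsquigarrow$, and hence at most one predecessor.

A context is \emph{simple} if its trace has the form $[\oc_t]$. A \emph{box context} is a simple context on some $\sigma(B)$. Simple contexts have two more rules:
\[
\begin{array}{ll}
\text{\emph{fork}, at a }\wn N\text{ link:} & (\bar c,P,[\oc_{\sn(t,u)}])\ \mapsto\ (\bar a,P,[\oc_u]),\\[2pt]
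\text{\emph{jump}:} & (\overline{\sigma_i(B)},P,[\oc_t])\ \mapsto\ (\sigma(B),P,[\oc_t]).
\end{array}
\]
The relation $\mapsto$ consists of $\rightsquigarrow$, forks and jumps. A context which can fork has two successors, the other one being $(\bar a,P,[\oc_t;\oc_u])$. Every other context has at most one. A \emph{path} is a $\mapsto$-sequence, and it is \emph{local} if it has no jump. We say that $C$ \emph{reaches} $D$ if $C\mapsto^*D$.

From now on, the first element of a trace is a $\oc$ symbol; this is preserved along paths. A context with trace $[\oc_\se]@T$ is \emph{final} if it goes down a conclusion of the net, or goes up to a weakening, or is simple and goes up to a dereliction. A context \emph{succeeds} if all its maximal paths are finite and end at final contexts.

\begin{definition}
Let $f$ lie in the boxes $B_1\supset\dots\supset B_d$. The \emph{containers} of $(f,[t_1;\dots;t_d])$, and of any context on this potential edge, are the box contexts $(\sigma(B_i),[t_1;\dots;t_{i-1}],[\oc_{t_i}])$. A potential edge or box is \emph{canonical} if its containers succeed. An \emph{instance} of a canonical $(B,P)$ is a context $(\sigma(B),P,[\oc_t])$ which succeeds; then $t$ is a \emph{copy} of $(B,P)$. We write $K_G$ for the number of canonical potential edges of $G$.
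\end{definition}

Forks are only a change of notation. In~\cite{DL06,P12}, one announces a fork in advance by replacing $\sn(t,u)$ with a signature $\mathsf p(u)$, and the result is called a simplification. Our paths from $[\oc_t]$ are thus the paths from the simplifications of $t$. Our copies are those of Dal Lago, as described in~\cite[Section 3.5]{P12}.

\subsection{Probes}

Each signature carried by a context can be run on its own.

\begin{definition}
The \emph{probes} of a context $(f,P,T)$ are its containers and, for $U$ non-empty,
\[
(f,P,[\oc_t]@V)\ \text{ if }T=U.\oc_t@V,\qquad\quad(\bar f,P,[\oc_t]@V^\perp)\ \text{ if }T=U.\wn_t@V.
\]
A context is \emph{canonical} if it succeeds and so do its probes.
\end{definition}

The probes of a probe of $C$ are probes of $C$. So the probes of a canonical context are canonical. The instances are the canonical box contexts.

\begin{lemma}\label{lem:probe}
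If $C\mapsto D$ and $\pi$ is a probe of $D$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\pi$ is a probe of $C$, or a successor of one.
\item[(b)] $\pi$ is obtained from $C$ by a fork.
\item[(c)] $\pi$ is final, or it has successors and they are all probes of $C$. Moreover $\pi$ lies on the edge of $D$, with the opposite orientation.
\end{enumerate}
In particular, if $C$ is canonical then so is $D$.
\end{lemma}
\begin{proof}
Forks and jumps do not change the probes, so let $C\rightsquigarrow D$. Consider first a signature which the rule does not mention. If it is in the potential, its probe is unchanged. If it is in a $\oc$ symbol, its probe makes the same step as $C$, which gives (a). If it is in a $\wn$ symbol, the dual rule leads from the new probe to the old one, which gives (c). There remain the signatures that the rule mentions.
\begin{itemize}
\item Going up through $\wn C$ or $\wn N$, the new probes are the successors of the old one, which gives (a). If $C$ is simple, a new probe appears only at $\wn N$, and it satisfies (b).
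\item Going down through $\wn C$ or $\wn N$, the successors of the new probe are the old ones. Going down through $\wn D$, the new probe is final. Both give (c). Going up through $\wn D$ creates no probe.
\item At a principal door, the probe of $t$ is the same on both sides. At an auxiliary door, the probe of $t$ outside the box jumps to the probe of $t$ inside. This gives (a) on entering and (c) on leaving.\qedhere
\end{itemize}
\end{proof}

\subsection{Contexts and cut-elimination}

The \emph{forest} of a potential edge has its containers as roots, and the children of a node are its successors.

Let $G\to H$ be a non-erasing step. If it is linear, it changes neither boxes nor potentials. A context entering the redex leaves it by the same edge and with the same trace in both nets. So $G$ and $H$ have the same paths, up to the crossings of the redex, and the same instances.

Suppose now that the step is exponential, on a box $B$. Call an edge \emph{stable} if it is not a premise of the cut. We define a partial map $\phi$ from the contexts and potential edges of $G$ on stable edges to those of $H$. It never changes the trace, and it is the identity outside $B$. Inside $B$, write the potential as $P.t@Q$, where $t$ is the signature for $B$. Then $\phi$ is defined if $t$ has the shape given below. The table also assigns \emph{heirs} in $H$ to the box context $(\sigma(B),P,[\oc_t])$. The case of $\sR(u)$ is symmetric to that of $\sL(u)$.
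\[
\begin{array}{l|l|l|l}
\text{step}&\text{shape of }t&\text{image of }P.t@Q&\text{heirs}\\\hline
\wn D&\se&P@Q&\text{none}\\
\wn C&\sL(u)&P.u@Q\text{, in }B_l&(\sigma(B_l),P,[\oc_u])\\
\wn N&\sn(u,v)&P.v.u@Q&(\sigma(B_2),P,[\oc_v]),\ (\sigma(B_1),P.v,[\oc_u])\\
\text{fusion}&\text{any}&P.t@Q&(\sigma(B'),P,[\oc_t])
\end{array}
\]
The map $\phi$ is injective, and onto the contexts and potential edges that lie on residuals of stable edges.

\begin{lemma}\label{lem:sim}
For such a step, the following hold.
\begin{enumerate}
\item[(i)] A context or potential edge on a stable edge is canonical if and only if its image by $\phi$ is defined and canonical.
\item[(ii)] If $(B,P)$ is canonical, $t$ is a copy of it if and only if $t$ has the required shape and the heirs succeed.
\item[(iii)] If $(f,P)$ is canonical and $f$ is stable, $\phi$ maps the nodes of its forest that lie on stable edges injectively to nodes of the forest of $\phi(f,P)$.
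\end{enumerate}
\end{lemma}
\begin{proof}
Away from the redex, $\phi$ commutes with $\mapsto$. Let $a$ and $a_i$ be the premises of the doors of $B$, let $c_i=\sigma_i(B)$, and let $b$ (or $b_l,b_r$) be the premise of the link facing $B$. When $t$ has the required shape, the ways through the redex in $G$ are
\[
(a,P.t,T)\rightsquigarrow^+O,\qquad(a_i,P.t,T)\rightsquigarrow(c_i,P,T.\wn_t),
\]
their duals, and the jump from $(\bar c_i,P,[\oc_t])$ to $(\sigma(B),P,[\oc_t])$, which then leads to the following exits.
\[
\begin{array}{l|l|l}
\text{step}&O&\text{exits of }(\sigma(B),P,[\oc_t])\\\hline
\wn D&(\bar b,P,T)&\text{none: the next context is final}\\
\wn C&(\bar b_l,P,T.\oc_u)&(\bar b_l,P,[\oc_u])\\
\wn N&(\bar b,P,T.\oc_u.\oc_v)&(\bar b,P,[\oc_v]),\ (\bar b,P,[\oc_u;\oc_v])\\
\text{fusion}&(\bar b,P.t,T)&(\sigma(B'),P,[\oc_t])
\end{array}
\]
In $H$, the rules join the images of the two ends of the first two passages, and hence of their duals. The context $(\bar c_i,P,[\oc_t])$ is final in $H$ in the case of $\wn D$. In the other cases it leads to the heirs, and the heirs lead to the listed exits. When $t$ has another shape, $(\sigma(B),P,[\oc_t])$ does not succeed in $G$, and $(\bar c_i,P,T.\oc_t)$ does not succeed in $H$. Any other context heading into the redex gets stuck in both nets.

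So if $\phi(C)$ succeeds, then $C$ succeeds, and their trees of paths correspond outside the redex. Conversely, let $C$ be canonical. By Lemma~\ref{lem:probe}, every context that it reaches is canonical. So $\phi$ is defined on those which lie on stable edges, and $\phi(C)$ succeeds. Finally, the probes of $\phi(C)$ are the images of the probes of $C$, except that the container for $B$ is replaced by its heirs. The same holds for the containers of a potential edge. The three claims follow.
\end{proof}

\begin{lemma}[no repetition]\label{lem:norep}
In every proof-net, the following hold.
\begin{enumerate}
\item[(i)] There are finitely many instances, and every canonical potential box has at least one.
\item[(ii)] In the forest of a canonical potential edge, no two simple nodes have the same oriented edge and the same potential.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on cut-elimination, which terminates.

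Suppose that all cuts are erasing. A path from a box context goes down to a conclusion of the net, or to a cut, after which it stops at a weakening. It is never blocked on the way, because its trace ends with as many $\wn$ symbols as the current formula has leading $\wn$ connectives. It never reads its first signature. So $\se$ is the only copy of every potential box. The only simple nodes are the roots, which lie on distinct edges, and the successors of the roots that face a cut. This proves both claims.

Otherwise, by Lemma~\ref{lem:closed}, let $G\to H$ reduce a linear or closed cut. Claim (i) passes from $H$ to $G$, directly for a linear step and by Lemma~\ref{lem:sim}(i,ii) for the others.

For (ii), consider first a linear step. In an axiom step three edges merge, and a repetition on one of them gives a repetition in $H$. In the other linear steps, the nodes on the premises of the cut are not simple, and a repetition elsewhere is a repetition in $H$.

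Now consider a closed cut on a box $B$. A forest depends only on its roots, so we may assume that our potential edge is stable. By Lemma~\ref{lem:sim}(iii), there is no repetition on stable edges. A simple node on a premise of the cut is a box context of $B$, or the successor of one. Such a box context is a root or the target of a jump. But a path turns upwards only at a cut, and stops at once if this cut is erasing. Since no $\sigma_i(B)$ is above a non-erasing cut, there is no jump to $B$. Finally, at most one root is a box context of $B$.
\end{proof}

For a canonical context $C$, let $\Side(C)$ be the set of instances reached from the probes of $C$. For an instance $\beta$, let $\All(\beta)$ consist of $\Side(\beta)$ and of the instances reached from $\beta$, including $\beta$ itself. Note that $\Side(\beta)$ depends only on the potential box of $\beta$.

\begin{coro}\label{cor:one}
The set $\All(\beta)$ contains at most one instance of each potential box. Moreover, $\beta$ is not in $\Side(\beta)$, and no non-empty path leads from $\beta$ to $\beta$.
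\end{coro}
\begin{proof}
Let $\beta=(\sigma(B),P,[\oc_t])$, and let $a$ be the premise of the principal door of $B$. The roots of the forest of $(a,P.t)$ are $\beta$ and its probes. Apply Lemma~\ref{lem:norep}(ii).
\end{proof}

\subsection{Context semantics and time complexity}

\begin{theorem}\label{thm:weight}
Every reduction sequence from $G$ has length at most $4K_G^2$.
\end{theorem}
\begin{proof}
Let $W_G$ be the number of canonical potential edges that are conclusions of linear links, plus the sum of $|t|$ over all instances $(\sigma(B),P,[\oc_t])$. By Lemma~\ref{lem:norep}(i), $W_G$ is finite, every edge has a canonical potential, and every box has an instance.

Each non-erasing step decreases $W_G$. A linear step removes terms from the first part and changes nothing else. By Lemma~\ref{lem:sim}, an exponential step on $B$ changes only the contribution of $B$. For $\wn D$ and for a fusion, this contribution disappears. For $\wn C$, each signature loses a node. For $\wn N$, each term $|\sn(u,v)|=1+|u|+|v|$ pays for its two heirs. Every instance of $B_1$ is such an heir, and so is every instance of $B_2$, since it is a container of an instance of $B_1$.

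Erasing steps decrease the number of boxes, which is at most the weight. By Lemma~\ref{lem:postpone}, every reduction therefore has length at most $W_G$.

It remains to bound $W_G$. There are at most $K_G$ instances, since each one gives its own canonical potential to the premise of a principal door. In the tree of paths of an instance with signature $t$, each inner node of $t$ is consumed at its own simple context, going up through $\wn C$ or $\wn N$. These contexts are canonical, so by Lemma~\ref{lem:norep}(ii) there are at most $K_G$ of them. Hence $|t|\le2K_G+1$, and $W_G\le K_G+K_G(2K_G+1)\le4K_G^2$.
\end{proof}

\section{Stratification}\label{sec:strat}

\subsection{Definition of stratification}

\begin{definition}[\cite{P12}]
We write $B\twoheadrightarrow B'$ if a local path leads from a box context of $B$ to a context on $\overline{\sigma(B')}$. A proof-net $G$ is \emph{stratified} if $\twoheadrightarrow$ is acyclic. The \emph{stratum} $S(B)$ is the length of the longest $\twoheadrightarrow$-chain from $B$, and $S_G$ is the largest stratum.
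\end{definition}

From now on $G$ is stratified. Potential boxes and instances have the stratum of their box. The next lemma is our only use of stratification.

\begin{lemma}\label{lem:side}
Suppose that a local path leads from an instance $\beta$ to $D$. Let $\rho\in\Side(D)$ with $S(\rho)\ge S(\beta)$. Then $\rho\in\Side(\beta)$, or $\rho$ is reached from $\beta$ by a path containing a fork.
\end{lemma}
\begin{proof}
We use induction on the path. Let $C\mapsto D$ be its last step, and let $\rho$ be reached from the probe $\pi$ of $D$. We apply Lemma~\ref{lem:probe}. In case (a), $\rho\in\Side(C)$. In case (b), $\rho$ is reached through a fork. In case (c), $\rho\in\Side(C)$ unless $\rho=\pi$. But then $D$ lies on $\overline{\sigma(B')}$, where $B'$ is the box of $\rho$, and so $S(\rho)<S(\beta)$.
\end{proof}

\subsection{Thin sets of instances}

\begin{definition}
An instance $\beta$ \emph{sees} an instance $\gamma$, written $\beta\rhd\gamma$, if a local path (possibly empty) leads from $\beta$ to a context which has $\gamma$ as a container or which jumps to $\gamma$.

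A set of instances is \emph{$s$-closed} if it contains the containers of all its elements, and every instance seen by one of its elements of stratum less than $s$. We write $\cl\beta s$ for the least $s$-closed set containing $\beta$.
\end{definition}

\begin{lemma}\label{lem:closure}
The relation $\rhd$ is acyclic. Moreover, let $\gamma\in\cl\beta{s+1}$ and let $\rho$ be an instance with $S(\rho)\ge s$.
\begin{enumerate}
\item[(i)] If $\rho\in\All(\gamma)$, then $\rho\in\All(\beta)$.
\item[(ii)] If $G$ has no digging and $\rho\in\Side(\gamma)$, then $\rho\in\Side(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider one step $\alpha\rhd\alpha'$, where $S(\rho)\ge S(\alpha)$ or $\alpha'$ is a container of $\alpha$. We claim that
\begin{equation}\label{eq:step}
\rho\in\All(\alpha')\ \Longrightarrow\ \rho\in\All(\alpha)\setminus\{\alpha\},
\end{equation}
and that, without digging, $\rho\in\Side(\alpha')$ implies $\rho\in\Side(\alpha)$.

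Let $D$ be the end of the local path, with $D=\alpha$ if $\alpha'$ is a container of $\alpha$. If $\alpha'$ is a container of $D$, then $\All(\alpha')\subseteq\Side(D)$. If $D$ jumps to $\alpha'$, then $\Side(\alpha')=\Side(D)$, and the other elements of $\All(\alpha')$ are reached from $\alpha$ by non-empty paths. Both claims now follow from Lemma~\ref{lem:side} and Corollary~\ref{cor:one}.

Iterating them gives (i) and (ii). If $\rhd$ had a cycle, take an element $\rho$ of maximal stratum on it. Starting from $\rho\in\All(\rho)$ and applying~\eqref{eq:step} backwards around the cycle, we get $\rho\in\All(\rho)\setminus\{\rho\}$, which is absurd.
\end{proof}

\begin{definition}
For $m\ge1$, a set $X$ of instances is \emph{$(s,m)$-thin} if it is $s$-closed and contains at most $m$ instances of each potential box of stratum at least $s$. We write $\|X\|$ for the number of potential edges whose containers all lie in $X$, and $K(s,m)$ for the maximum of $\|X\|$ over the $(s,m)$-thin sets.
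\end{definition}

The set of all instances is $(S_G+1,m)$-thin, so $K_G=K(S_G+1,m)$ for every $m$. Choosing the signatures of a potential from the outside in, we also see that
\begin{equation}\label{eq:size}
\|X\|\le|E_G|\cdot m^{\partial_G}\quad\text{if $X$ contains at most $m$ instances of every potential box.}
\end{equation}

\subsection{Anchors}

An instance can be recovered from a single context on its local paths.

\begin{definition}
An \emph{anchor} of an instance $\gamma$ is a simple context which can jump or has signature $\se$, and which is reached from $\gamma$ by a local path whose forks all consume signatures of the form $\sn(\se,u)$.
\end{definition}

\begin{lemma}\label{lem:anchor}
Every instance has an anchor, and distinct instances have no anchor in common.
\end{lemma}
\begin{proof}
Follow $\rightsquigarrow$ from the instance as far as possible. If the last context can jump, it is an anchor. Otherwise it is final. Let $C$ be the last simple context on the way. The first signature of the trace changes only in steps that start from a simple context, and it equals $\se$ at the end. So either $C$ has signature $\se$ and is an anchor, or $C$ goes up through a digging with a signature $\sn(\se,u)$. In the second case we take the fork and start again. This process stops, since the signature gets smaller.

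The target of a fork has no $\rightsquigarrow$-predecessor, because a $\rightsquigarrow$-step going up through a digging leaves at least two symbols in the trace. So each context has at most one predecessor by $\rightsquigarrow$ or by a fork on $\sn(\se,u)$. A box context has none. Going backwards from an anchor therefore determines the instance.
\end{proof}

\section{Dependence control}\label{sec:dc}

\subsection{Definition of dependence control}

The second criterion measures how often two copies of a box can join the same copy of another box.

\begin{definition}\label{def:dc}
Let $b=(B,P)$ and $b'=(B',P')$ be canonical potential boxes. For a signature $v$, count the instances of $b$ from which a local path leads to $(\overline{\sigma_i(B')},P',[\oc_v])$ for some $i$. Let $k(b,b')$ be the maximum of this number over $v$. We write $B\succcurlyeq_2B'$ if, for some such $b$ and $b'$,
\[
\sum_{\substack{b=b_0,\,b_1,\dots,\,b_p=b'\\p\ge1}}k(b_0,b_1)\cdots k(b_{p-1},b_p)\ \ge\ 2.
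\]
The proof-net \emph{controls dependence} if $\succcurlyeq_2$ is acyclic. The \emph{nest} $N(B)$ is the length of the longest $\succcurlyeq_2$-chain from $B$, and $N_G$ is the largest nest.
\end{definition}

This is the relation $\succcurlyeq_2^{S_G}$ of~\cite{P12}, except that only $v=\se$ is allowed there. The two counts agree when $\se$ is the only copy of $b'$. One could also repair the definition by counting over all $v$ at once. That gives a larger relation and larger nests, so our theorem covers it too. The formal definition in~\cite{P12} asks only that $\succcurlyeq_2$ be irreflexive, but if it has a cycle then $N_G$ is infinite and there is nothing to prove.

From now on $G$ also controls dependence. Potential boxes and instances have the nest of their box. The next lemma is our only use of this criterion.

\begin{lemma}\label{lem:dc}
An instance $\gamma$ with $N(\gamma)\ge N(B)$ is reached from at most one instance of $(B,P)$.
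\end{lemma}
\begin{proof}
Suppose that two distinct instances of $(B,P)$ reach $\gamma$. By Corollary~\ref{cor:one}, $\gamma$ is not an instance of $(B,P)$. List the instances met by each of the two paths. Their potential boxes form two sequences, each contributing at least $1$ to the sum in Definition~\ref{def:dc}. If these sequences differ, the sum is at least $2$. If they are equal, then at some rank two distinct instances of the same $b_j$ are followed by the same instance of $b_{j+1}$, so $k(b_j,b_{j+1})\ge2$. In both cases $N(\gamma)<N(B)$.
\end{proof}

\subsection{Bound on the number of copies}

\begin{lemma}\label{lem:count}
Let $s,n\ge0$ and $m\ge1$. Call a potential box, and its instances, \emph{heavy} if its stratum is at most $s$ and its nest is at least $n$. Let $X$ be an $(s+1)$-closed set which contains at most $m$ instances of each potential box that is not heavy.

Then $X$ contains at most $2m\,K(s,m)$ instances of each heavy potential box of nest $n$. Without digging, it contains at most $2m\,K(s,1)$.
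\end{lemma}
\begin{proof}
Fix a heavy $(B,P)$ of nest $n$, and let $\beta$ range over its instances in $X$. The set $\Side(\beta)$ does not depend on $\beta$; call it $Z$. By Corollary~\ref{cor:one}, $Z$ contains at most one instance of each potential box.

\emph{Encoding $\beta$.} A \emph{candidate} for $\beta$ is a heavy element of $\cl\beta{s+1}$ which is reached from $\beta$. For example, $\beta$ is one. Since $\rhd$ is acyclic on a finite set, we can choose a candidate $\gamma_\beta$ such that there is no candidate $\rho$ with $\gamma_\beta\rhd^+\rho$. Let $A_\beta$ be an anchor of $\gamma_\beta$. It determines $\gamma_\beta$ by Lemma~\ref{lem:anchor}, and $\gamma_\beta$ determines $\beta$ by Lemma~\ref{lem:dc}. So it is enough to count the contexts $A_\beta$.

\emph{The anchors lie in a thin set.} Let $Y$ be the union of the sets $\cl\alpha s$, where $\alpha$ ranges over the containers of all the $A_\beta$. It is $s$-closed. Take $\rho\in Y$ with $S(\rho)\ge s$, say $\rho\in\cl\alpha s$ with $\alpha$ a container of $A_\beta$. We have $\gamma_\beta\rhd\alpha$ and $S(\gamma_\beta)\le s$. Hence $\gamma_\beta\rhd^+\rho$ and $\rho\in\cl\beta{s+1}\subseteq X$. By Lemma~\ref{lem:closure}(i), $\rho\in\All(\beta)$.

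The choice of $\gamma_\beta$ ensures that $\rho$ is not a candidate. So if $\rho$ is heavy, it is not reached from $\beta$, and therefore $\rho\in Z$. Thus, among the potential boxes of stratum at least $s$, the heavy ones have at most one instance in $Y$. The others have at most $m$, as these instances lie in $X$. So $Y$ is $(s,m)$-thin.

Without digging, every such $\rho$ lies in $Z$, heavy or not. Indeed, Lemma~\ref{lem:closure}(i) gives $\rho\in\All(\alpha)\subseteq\Side(A_\beta)$. Lemma~\ref{lem:side} then gives $\rho\in\Side(\gamma_\beta)$, and Lemma~\ref{lem:closure}(ii) gives $\rho\in Z$. So in this case $Y$ is $(s,1)$-thin.

\emph{Counting the anchors.} Write $A_\beta=(f,R,[\oc_v])$. There are at most $2\|Y\|$ choices for the oriented edge $f$ and the potential $R$. Fix them. If $A_\beta$ cannot jump, then $v=\se$. Otherwise it jumps to an instance $\delta$ with signature $v$, whose potential box is fixed by $f$ and $R$. This $\delta$ is seen by $\gamma_\beta$, lies in $\cl\beta{s+1}\subseteq X$, and is reached from $\beta$. It is not a candidate, so it is not heavy. This leaves at most $m$ values for $v$.
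\end{proof}

\subsection{Polynomial bound on stratified proof-nets controlling dependence}

\begin{theorem}\label{thm:main}
Let $G$ be a stratified proof-net which controls dependence. Set $x=|E_G|$, $\partial=\partial_G+1$, $S=S_G+1$ and $N=N_G+1$. Every reduction sequence from $G$ has length at most
\[
x^{\,4(\partial+1)^{1+N+\dots+N^S}}.
\]
If $G$ has no digging, its length is at most $x^{\,4(N\partial)^S}$.
\end{theorem}
\begin{proof}
Let $c_0=\partial+1$ and $c_{s+1}=(\partial+1)\,c_s^N$, so that $c_s=(\partial+1)^{1+N+\dots+N^s}$. We show by induction on $s$ that
\[
2m\,K(s,m)\le m^{c_s}\qquad\text{for all }m\ge2x.
\]
For $s=0$, this follows from~\eqref{eq:size}. Assume it for $s$, let $X$ be $(s+1,m)$-thin, and set $m_n=m^{c_s^n}$. By induction on $n$, the set $X$ contains at most $m_n$ instances of each potential box whose stratum exceeds $s$ or whose nest is less than $n$. For $n=0$ this is thinness, and Lemma~\ref{lem:count} gives the next case, because $2m_nK(s,m_n)\le m_n^{c_s}=m_{n+1}$. For $n=N$ it applies to every potential box. So~\eqref{eq:size} gives
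\[
2m\|X\|\le2x\,m\,m_N^{\partial-1}\le m_N^{\partial+1}=m^{c_{s+1}}.
\]
Taking $s=S$ and $m=2x$, we get $2K_G\le(2x)^{c_S}$.

Without digging, set $k_s=(2x)^{(N\partial)^s}$. We show that $2K(s,1)\le k_s$. The case $s=0$ is again~\eqref{eq:size}. If $X$ is $(s+1,1)$-thin, the same induction on $n$ works with $m_n=k_s^n$, by the second bound of Lemma~\ref{lem:count}. Hence $2\|X\|\le2x\,k_s^{N(\partial-1)}\le k_{s+1}$, and finally $2K_G\le(2x)^{(N\partial)^S}$.

We conclude by Theorem~\ref{thm:weight}, using $2x\le x^2$.
\end{proof}

To compare with~\eqref{eq:old}, note that $\partial\ge2$ unless there is no box, in which case $N=S=1$. So $N\partial\le\partial^N$, and the degree without digging is at most $4\partial^{NS}$. With $q=N+\dots+N^S$, the general degree is $4(\partial+1)^{1+q}\le16\,\partial^{2q}$. We have $q=NS$ when $N=1$ or $S=1$.

\section{Applications}\label{sec:app}

The proof works for any functions $S(\cdot)$ and $N(\cdot)$ from boxes to natural numbers with the following two properties. First, if a local path from an instance of $B$ arrives on $\overline{\sigma(B')}$, then $S(B')<S(B)$. Second, Lemma~\ref{lem:dc} holds. We illustrate this by recovering the strong bound for $L^4$, which was the main application in~\cite{P12}.

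An $L^4$ proof-net has no digging, and each box has at most one auxiliary door. Each edge $f$ has a level $l(f)\in\{0,\dots,l_G\}$. The level drops by one from the premise to the conclusion of a door, a $\wn D$ link or a $\S$ link. Around any other link, all edges have the same level.

\begin{coro}
Every reduction sequence from an $L^4$ proof-net $G$ has length at most $|E_G|^{\,4(\partial_G+1)^{l_G+1}}$.
\end{coro}
\begin{proof}
Along a local path, the level plus the number of $\oc$, $\wn$ and $\S$ symbols in the trace is constant. A context on $\overline{\sigma(B')}$ which succeeds has at least two such symbols, and a box context has one. So we can take $S(B)=l(\sigma(B))$.

Each context has at most one $\mapsto$-predecessor. So if two instances reach the same instance, one of them reaches the other. By Corollary~\ref{cor:one}, they cannot be distinct instances of one potential box. So we can take $N(B)=0$.
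\end{proof}

\appendix
\section{Discussion on the original statement}

\subsection{The signature in the definition of dependence control}\label{app:def}

We modify the chain of boxes from~\cite[Section 1.3]{P12}. Let $A_{j+1}=A_j\otimes A_j$. For $1\le j\le n$, let $B_j$ contain a tensor of two axioms and have conclusions $\wn A_j^\perp,\wn A_j^\perp,\oc A_{j+1}$. Contract the two auxiliary doors of each box. For $j<n$, cut $\sigma(B_j)$ with the contraction under $B_{j+1}$. Cut $\sigma(B_n)$ with a contraction of two weakenings, added to an axiom.

This proof-net has $x=O(n)$, $\partial=2$ and $S=1$. Every box is cut with a contraction, so $\se$ is never a copy. Hence no instance reaches an auxiliary door with trace $[\oc_\se]$. If only $v=\se$ is allowed in Definition~\ref{def:dc}, all counts vanish, $N=1$, and~\eqref{eq:old} becomes $x^{67}$. Yet if we duplicate $B_n$, then $B_{n-1}$, and so on, the box $B_1$ ends up facing a tree of $2^n-1$ contractions. Each of them takes a step.

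\subsection{The degree in the presence of digging}\label{app:degree}

We describe proof-nets by linear $\lambda$-terms. A term $\oc t$ is a box with a digging under each auxiliary door, ``let'' is a cut, and $\der f$ is a dereliction on the variable $f$. Several uses of a variable are contracted. Let $U=X\multimap X$. The variable $y$ has type $\oc U$, and the variables $f_\ell,g_j$ have type $\oc(\oc U\multimap U)$. For $1\le\ell,j\le L$, define the boxes
\begin{align*}
F_0&=\oc\big(\lambda y.\lambda z.\,\der y\,(\der y\,z)\big), & M_{\ell,0}&=\oc(\lambda y.\,\der y),\\
D_{\ell,j}&=\oc(\der g_{j-1}\,y), & M_{\ell,j}&=\oc(\lambda y.\,\der f_{\ell-1}\,D_{\ell,j}),
\end{align*}
\[
F_\ell=\oc\big(\text{let }g_0=M_{\ell,0}\text{ in }\cdots\text{ let }g_L=M_{\ell,L}\text{ in }\der g_L\big).
\]
Let $H_L$ be the term $(\text{let }f_0=F_0\text{ in }\cdots\text{ let }f_L=F_L\text{ in }\der f_L)$. Let $G_L$ be $H_L$ applied to the box $D_{L+1,1}=\oc(\lambda z.z)$. Then $x=O(L^2)$ and $\partial=4$.

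\paragraph{The parameters}
There are two kinds of local paths from box contexts.
\begin{itemize}
\item A path from an $F$ or $M$ box goes up towards the uses of the corresponding variable, and enters no principal door. From $F_{\ell-1}$, it can end in a jump only at $F_\ell$ or at some $M_{\ell,j}$. From $M_{\ell,j-1}$, it can do so only at $M_{\ell,j}$ or $D_{\ell,j}$. From $F_L$ and $M_{\ell,L}$, it cannot jump.
\item A path from $D_{\ell+1,j}$ follows the argument of $f_\ell$, and enters $F_\ell$ by its principal door. If $\ell=0$, it stops there. Otherwise it enters $M_{\ell,L},\dots,M_{\ell,0}$ by their principal doors, going in and out of $D_{\ell,L},\dots,D_{\ell,1}$ by auxiliary doors on the way. It can end in a jump only at one of these $D_{\ell,i}$.
\end{itemize}
So $\twoheadrightarrow$ only goes from $D$ boxes to $F$ and $M$ boxes, and $S=2$. A sequence of jumps visits $F$ boxes with increasing $\ell$, then $M$ boxes with a fixed $\ell$ and increasing $j$, then $D$ boxes with decreasing $\ell$. Whichever signatures $v$ are allowed in Definition~\ref{def:dc}, $B\succcurlyeq_2B'$ requires such a sequence from $B$ to $B'$. So $G_L$ controls dependence and $N\le3(L+1)$. The bound~\eqref{eq:old} is therefore $2^{2^{O(L)}}$.

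\paragraph{A long reduction}
As Church numerals, $f_0$ is $2$, and inside $F_\ell$ the variable $g_j$ is the product of $f_{\ell-1}$ and $g_{j-1}$, with $g_0=1$. So $f_\ell$ is the $L$-th power of $f_{\ell-1}$, and $H_L$ computes the numeral $2^{L^L}$.

Normalize $H_L$ first. The result is cut-free with conclusion $\wn U^\perp\parr U$, so it has no box. It thus has at least $2^{L^L}$ derelictions at depth $0$, one for each use of $y$. The normal form of $G_L$ has type $U$ and has no dereliction. Each dereliction at depth $0$ is removed by a step of its own. Hence $G_L$ has a reduction of length at least $2^{L^L}=2^{2^{L\log_2L}}$, which exceeds~\eqref{eq:old} for large $L$.

\end{document}
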